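\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cov}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
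\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\scalar}[1]{\langle #1\rangle}

\begin{document}
\title[Optimal regularity of the densities]
 {Optimal regularity of the densities for the Navier--Stokes equations with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 76M35; Secondary 60H15, 60G30, 35Q30}
\keywords{Density of laws, Navier--Stokes equations, Leray--Hopf solutions,
 Zygmund class, Fokker--Planck equation, self--similar instability.}

\begin{abstract}
We prove that the finite dimensional projections of every Leray--Hopf
solution of the three dimensional Navier--Stokes equations with additive
Gaussian noise have densities in the Zygmund class at all positive times,
provided the noise is non--degenerate on the observed subspace. This is the
endpoint of the H\"older estimates of Romito \cite{Rom15}, and it needs no
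hypo--ellipticity. Outside a small set of times the densities are smoother,
with any number $s<\frac{13}5$ of derivatives in $L^1$ at almost every time.

If a deterministic force in $L^1_tL^2_x$ is allowed, the result for all
times is optimal. The exponent one cannot be raised, and without
non--degeneracy the law can be singular, even for hypo--elliptic noise.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how regular the laws of the finite dimensional
projections of Leray--Hopf solutions of
\begin{equation}\label{e:nse}
 \begin{cases}
  \dot u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=g+\dot\eta,\\
  \Div u=0,
 \end{cases}
\end{equation}
have to be. The equations are set on the three dimensional torus, $\dot\eta$
is a Gaussian noise, white in time, and $g$ is a deterministic force in the
energy class $L^1_tL^2_x$. The case $g=0$ is included. We refer to
\cite{Fla08} for the basic theory.
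\medskip

In dimension two, Malliavin calculus shows that all such projections have
smooth densities, even when only a few modes are forced \cite{MP06}. In
dimension three the linearised equation is not under control and much less
is known. Debussche and Romito \cite{DR14}, developing an idea of
\cite{FP10}, proved that the projection on a subspace $F$ of directly forced
modes has a density in $B^s_{1,\infty}$ for $s<1$, and for $s<2$ if the
solution is stationary (see also \cite{Rom14,Rom18}). Romito \cite{Rom15}
then showed that the density is in $C^\alpha_b$ for every $\alpha<1$. His
theorem concerns limits of Galerkin approximations with $g=0$. It requires a
noise that is diagonal in the Fourier basis and satisfies the
hypo--ellipticity condition of \cite{Rom04}, and a space $F$ spanned by
Fourier modes.

Related results hold for general It\^o processes. H\"older densities for
bounded path dependent drifts are obtained in \cite{BK17}. The theory of
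Fokker--Planck equations for measures gives local H\"older continuity, and
one local Sobolev derivative at almost every time, from integrability of the
drift \cite{BKR01}. It is applied to projections of infinite dimensional
diffusions in \cite{BRS09}.

Two questions remain. Is the exponent one a limit of the methods, or of the
equations? Can hypo--ellipticity replace direct forcing of $F$, as it does
in dimension two?
\medskip

We first reach the exponent one. Theorem~\ref{t:main} shows that for every
Leray--Hopf solution and every $t>0$ the density is in the Zygmund class
$B^1_{\infty,\infty}$. The only assumption kept from \cite{Rom15} is
non--degeneracy on $F$. As in that paper we use the Fokker--Planck equation
of the projection. The drift is unbounded, and to reach the endpoint we
estimate the law weighted by the energy. Equations for further weighted laws
allow us to exploit the dissipation. They give more than one derivative
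outside a set of times of dimension at most $\frac15$, and raise the
stationary exponent of \cite{DR14} from $2$ to $\frac{13}5$
(Theorem~\ref{t:more}).

We then answer both questions for \eqref{e:nse}. Theorem~\ref{t:sharp}
provides an arbitrarily small force, a Leray--Hopf solution and a time at
which the density has no regularity of order larger than one. If $F$ contains
a direction that is not directly forced, it provides a singular law.

The construction starts from the unstable self--similar vortex of Albritton,
Bru\'e and Colombo \cite{ABC22}, which was localised in \cite{ABC23}.
Stochastic versions appear in \cite{HZZ24b,BJLZ23}, with forces that depend
on the noise. For us the force must be deterministic, since a random force
could spoil the density directly. We therefore lower the amplitude of the
vortex until it is barely unstable, an idea that goes back to Jia and
\v{S}ver\'ak \cite{JS15}. The noise is then a harmless perturbation, and the
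amplitude of the unstable mode can be chosen as any bounded function of the
past. One vortex living for a time $\epsilon$ moves a Fourier coefficient by
$\epsilon^{3/2}$, which is too little. We use about $\epsilon^{-1/2}$
vortices at once. Their total energy is bounded and their effect is of order
$\epsilon$, the largest that a bounded drift can have.
\medskip

The counterexamples need the force, and we do not claim that they are limits
of Galerkin approximations. Whether the densities are smooth at all times
when $g=0$ is not decided here. Neither is the question whether the Zygmund
bound can be replaced by a Lipschitz bound, nor the optimality of
$\frac{13}5$.

\section{Main results}

\subsection{Notations}

The letter $c$ denotes positive constants that may change from line to line.
For $f:\R^d\to\R$ let $\Delta_hf=f(\cdot+h)-f$. For $s>0$, an integer $n>s$
and $p\in[1,\infty]$, the Besov space $B^s_{p,\infty}$ has norm
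\[
 \|f\|_{B^s_{p,\infty}}
 =\|f\|_{L^p}+\sup_{0<|h|\leq1}|h|^{-s}\|\Delta_h^nf\|_{L^p}.
\]
An equivalent norm is $\|f\|_{L^p}+\sup_\lambda\lambda^s\|P_\lambda f\|_{L^p}$,
where $\lambda=1,2,4,\dots$ and $P_\lambda$ is the Littlewood--Paley block of
frequencies $|\xi|\approx\lambda$, see \cite{Tri83}. For non--integer $s$ one
has $B^s_{\infty,\infty}=C^s_b$. The space $B^1_{\infty,\infty}$ is the
Zygmund class, whose elements have modulus of continuity $|h|\log(1/|h|)$.

\subsection{The Navier--Stokes equations}

Let $\T^3=\R^3/2\pi\Z^3$. Let $H$ be the space of square integrable,
divergence free fields on $\T^3$ with zero mean, and let $V=H\cap H^1$ with
norm $\|u\|_V=\|\nabla u\|_{L^2}$. We write $\Pi_L$ for the Leray projector,
$A$ for the Stokes operator and $B(u)=\Pi_L\Div(u\otimes u)$. The orthogonal
projection on a subspace $F$ is $\pi_F$, and $\pi_K$ is the projection on the
modes of $H$ with wave number at most $K$.

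Let $\cov:H\to H$ be Hilbert--Schmidt, $W$ a cylindrical Wiener process on
$H$, and $g\in L^1_{\rm loc}([0,\infty);H)$ deterministic. Problem
\eqref{e:nse} reads
\begin{equation}\label{e:abs}
 du+(\nu Au+B(u))\,dt=g\,dt+\cov\,dW.
\end{equation}

\begin{definition}\label{d:sol}
A Leray--Hopf solution consists of a filtered probability space, a
cylindrical Wiener process $W$ on it, and an adapted process $u$ such that
\begin{itemize}
 \item $u$ is weakly continuous in $H$, belongs to
  $L^2_{\rm loc}([0,\infty);V)$, and $\|u(0)\|_H$ has finite moments of all
  orders;
 \item \eqref{e:abs} holds when tested against smooth elements of $H$;
 \item for $s=0$ and for a.e.\ $s>0$, almost surely, for all $t\geq s$,
 \begin{multline*}
  \|u(t)\|_H^2+2\nu\int_s^t\|u\|_V^2\,dr
  \leq\|u(s)\|_H^2+2\int_s^t\scalar{g,u}\,dr\\
  +2\int_s^t\scalar{u,\cov\,dW}+(t-s)\Tr(\cov\cov^\star).
 \end{multline*}
\end{itemize}
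\end{definition}

Let $Z_t$ be one plus the right hand side of the energy inequality with
$s=0$. It is a continuous semimartingale, and
\begin{equation}\label{e:Z}
 1+\|u(t)\|_H^2+2\nu\int_0^t\|u\|_V^2\,dr\leq Z_t,
 \qquad\E\Bigl[\sup_{[0,T]}Z^n\Bigr]\leq c\quad(n\geq1).
\end{equation}
Indeed the drift of $Z$ is at most $(\|g\|_H+\Tr(\cov\cov^\star))Z$, and its
quadratic variation grows at rate at most $cZ$. The moment bound follows from
the Burkholder and Gronwall inequalities. The constant depends only on $n$,
$T$, $\Tr(\cov\cov^\star)$, and on bounds for $\|g\|_{L^1(0,T;H)}$ and the
moments of $u(0)$.

\subsubsection{Galerkin approximations}

We use two standard facts.

\begin{lemma}\label{l:standard}
\textup{(i)} Every limit in distribution of spectral Galerkin approximations
of \eqref{e:abs}, with initial conditions converging to some $x\in H$, is the
law of a Leray--Hopf solution.

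\textup{(ii)} A process that satisfies Definition~\ref{d:sol} up to a bounded
stopping time $\theta$ can be continued to a Leray--Hopf solution, possibly
on a larger probability space.
\end{lemma}
\begin{proof}
This is the classical compactness argument \cite{Fla08}. The approximations
$u^N$ satisfy the energy equality, hence \eqref{e:Z}, and are tight among
weakly continuous paths and in $L^2_{\rm loc}([0,\infty);H)$. Take limits
jointly with $W$. Strong convergence identifies the non--linear term and the
integrals in the energy balance, and gives convergence of $\|u^N(s)\|_H$ for
a.e.\ $s$. The left hand side of the balance is lower semicontinuous. For
(ii), start the approximations at time $\theta$ from $\pi_Nu(\theta)$, take
limits jointly with the data up to $\theta$, and add the energy inequalities
before and after $\theta$ (compare \cite{HZZ24a}).
\end{proof}

By (i), the solutions considered in \cite{Rom15} are Leray--Hopf solutions.

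\subsection{Assumptions}

Throughout, $F$ is a subspace of $H$ of dimension $d\geq1$, $d<\infty$, that
consists of smooth fields. The non--degeneracy condition is
\begin{equation}\label{a:nd}
 \pi_F\cov\cov^\star\pi_F\ \text{is invertible on }F.
\end{equation}
Equivalently, $\cov^\star\varphi\neq0$ for all $\varphi\in F\setminus\{0\}$.
For the counterexamples only, we assume that
\begin{equation}\label{a:cont}
 \zeta(t)=\int_0^t\e^{-\nu(t-s)A}\cov\,dW_s\quad
 \text{is a.s.\ continuous on }[0,\infty)\times\T^3.
\end{equation}
This holds if $\cov$ is Hilbert--Schmidt from $H$ to $V$. By Kolmogorov's
criterion it also holds whenever $\cov$ is diagonal in the Fourier basis
\cite{DPZ92}, and so for every noise considered in \cite{Rom15}.

\subsection{Main results}

\begin{theorem}\label{t:main}
Assume \eqref{a:nd} and let $u$ be a Leray--Hopf solution. For every $t>0$
the law of $\pi_Fu(t)$ has a density $f_F(t)$, and for every $T>0$,
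\[
 \sup_{(0,T]}\Bigl(t^{\frac d2}\|f_F(t)\|_{L^\infty}
 +t^{\frac{d+1}2}\|f_F(t)\|_{B^1_{\infty,\infty}}
 +t^{\frac12}\|f_F(t)\|_{B^1_{1,\infty}}\Bigr)<\infty.
\]
The bound is uniform in $\nu\in(0,1]$.
\end{theorem}

Interpolation between the first two terms gives
$\|f_F(t)\|_{C^\alpha_b}\leq ct^{-(d+\alpha)/2}$ for $\alpha\in(0,1)$, which
is the main theorem of \cite{Rom15}. The third term gives the decay
$|\widehat{f_F(t)}(\xi)|\leq c/|\xi|$ at each fixed time.

\begin{theorem}\label{t:more}
Under the assumptions of Theorem~\ref{t:main}, let $1<s<\frac{13}5$. Outside
a set of times of Hausdorff dimension at most $\frac{5s-3}{10}$,
\[
 f_F(t)\in B^{1+(s-1)/p}_{p,\infty}\qquad\text{for all }p\in[1,\infty].
\]
If the law of $u(t)$ does not depend on $t$, this holds with $s=\frac{13}5$.
\end{theorem}

In particular $f_F(t)\in W^{1,p}$ for all $p<\infty$ outside a set of times
of dimension at most $\frac15$. At almost every time $f_F(t)\in W^{2,p}$ for
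$p<\frac85$, and if $d=1$ then $f_F(t)\in C^{1,\alpha}$ for $\alpha<\frac35$.

\begin{theorem}\label{t:sharp}
Assume \eqref{a:cont}, and fix $x\in H$, $t_0>0$ and $\eta_0\in(0,1)$. Fix
also $\varphi\in F\setminus\{0\}$ and a positive function $\omega$ with
$\omega(\xi)\to0$ as $\xi\to\infty$. There are $T\in(t_0,t_0+\eta_0]$, a
deterministic force $g$ supported in $[t_0,T]$ with
$\|g\|_{L^1(0,T;H)}\leq\eta_0$, and a Leray--Hopf solution with $u(0)=x$,
such that the following holds.
\begin{enumerate}
 \item[(a)] If \eqref{a:nd} is true, then
 \[
  \limsup_{\xi\to\infty}\frac{\xi}{\omega(\xi)}
  \bigl|\E\,\e^{\im\xi\scalar{u(T),\varphi}}\bigr|=\infty.
 \]
 With $\omega(\xi)=1/\log(2+\xi)$, the density $f_F(T)$ belongs to no space
 $B^s_{p,\infty}$ with $s>1$ and $p\in[1,\infty]$. In particular it is not
 in $C^{1,\alpha}_b$ for any $\alpha>0$.
 \item[(b)] If \eqref{a:nd} is false, the law of $\pi_Fu(T)$ is singular with
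 respect to the Lebesgue measure on $F$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under \eqref{a:cont}, condition \eqref{a:nd} is therefore necessary and
sufficient for $\pi_Fu(t)$ to have a density for all forces, all Leray--Hopf
solutions and all $t>0$. Part (b) applies to a hypo--elliptic noise as soon
as $F$ contains one unforced mode. Part (a) applies even when all modes are
forced.
\end{remark}

Theorems~\ref{t:main} and~\ref{t:more} are proved in Section~\ref{s:reg},
and Theorem~\ref{t:sharp} at the end of Section~\ref{s:sharp}.

\section{Formulation of the weighted Fokker--Planck equations}\label{s:fp}

For a smooth $\varphi\in H$ let $D_\varphi$ be the symmetric part of
$\nabla\varphi$, and set
\[
 b_\varphi(u)=-\nu\scalar{u,A\varphi}+\int_{\T^3}u\cdot D_\varphi u\,dx.
\]
Then $|b_\varphi(u(t))|\leq cZ_t$, and testing \eqref{e:abs} gives
\begin{equation}\label{e:tested}
 d\scalar{u,\varphi}=\bigl(b_\varphi(u)+\scalar{g,\varphi}\bigr)\,dt
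 +\scalar{\cov^\star\varphi,dW}.
\end{equation}
Assume \eqref{a:nd}, and choose a basis $\varphi_1,\dots,\varphi_d$ of $F$
such that the $\cov^\star\varphi_i$ are orthonormal. Put
$Y^i_t=\scalar{u(t),\varphi_i}-\int_0^t\scalar{g,\varphi_i}\,ds$ and
$b^i=b_{\varphi_i}(u)$. Then $dY=b\,dt+d\beta$, with $\beta$ a standard
Brownian motion in $\R^d$. The variables $Y_t$ and $\pi_Fu(t)$ differ by a
fixed linear isomorphism and a deterministic translation, so it suffices to
study $Y_t$.

For a process $\Theta$ define the weighted law
\[
 \mu_t[\Theta](dy)=\E\bigl[\Theta_t\uno_{\{Y_t\in dy\}}\bigr].
\]
Thus $\mu_t[1]$ is the law of $Y_t$. Let $\wp_t$ be the density of $\beta_t$.

\begin{lemma}\label{l:fp}
Let $d\Theta=\alpha\,dt+\scalar{\psi,dW}$, where $\sup_{[0,T]}|\Theta|$,
$\int_0^T|\alpha|$ and $\int_0^T\|\psi\|_H^2$ are square integrable. Set
$\gamma^i=\scalar{\psi,\cov^\star\varphi_i}$. Then for $0<t\leq T$,
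\begin{equation}\label{e:fp}
 \mu_t[\Theta]=\wp_t\star\mu_0[\Theta]
 -\int_0^t\nabla\wp_{t-s}\star\mu_s[\Theta b+\gamma]\,ds
 +\int_0^t\wp_{t-s}\star\mu_s[\alpha]\,ds.
\end{equation}
\end{lemma}
\begin{proof}
For $\phi\in C_c^\infty(\R^d)$ let $\phi_s=\wp_{t-s}\star\phi$. By It\^o's
formula, the drift of $\Theta_s\phi_s(Y_s)$ is
$(\Theta b+\gamma)\cdot\nabla\phi_s(Y_s)+\alpha\phi_s(Y_s)$. The stochastic
integral has zero mean. Take expectations.
\end{proof}

For $\Theta=1$ this is the conditioned Fokker--Planck equation of
\cite{Rom15}, written for measures. We shall use the following standard
bounds, where $k=0,1$, $p\in[1,\infty]$ and $\mu$ is a finite measure (see
\cite[Lemmas 2.1 and 2.4]{BCD11} for the last one):
\begin{gather}
 |\nabla\wp_t|\leq ct^{-\frac12}\wp_{2t},\qquad
 \|\Delta_h^2\nabla^k\wp_t\|_{L^p}
 \leq ct^{-\frac k2-\frac d2(1-\frac1p)}
 \Bigl(1\wedge\frac{|h|}{\sqrt t}\Bigr)^2,\label{e:heat}\\
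 \|P_\lambda\nabla^k\wp_t\star\mu\|_{L^1}
 \leq c\lambda^k\e^{-\lambda^2t/c}\|P_\lambda\mu\|_{L^1}.\label{e:heatLP}
\end{gather}

\section{Regularity of the densities}\label{s:reg}

In this section \eqref{a:nd} holds, $u$ is a Leray--Hopf solution and $T>0$
is fixed.

\subsection{Boundedness of the weighted densities}

The absorption argument below follows the one in \cite{Rom15}. We apply it to
a mollified quantity, which is finite a priori, and this removes the need for
hypo--ellipticity.

\begin{proposition}\label{p:bounded}
For $t\in(0,T]$ the measure $\mu_t[Z]$ has a density bounded by $ct^{-d/2}$.
\end{proposition}
\begin{proof}
For $r>0$ let
\[
 m(r)=\sup\bigl\{(t+\rho)^{\frac d2}\,\E[Z_t\wp_\rho(y-Y_t)]:
 \ t\in[0,T],\ \rho\geq r,\ y\in\R^d\bigr\}.
\]
By \eqref{e:Z}, $m(r)$ is finite and the values $\rho\geq T$ contribute at
most $c$.

Let $r\leq\rho\leq T$. The process
$\Theta_t=Z_t\exp\bigl(-\int_0^t(\|g\|_H+\Tr(\cov\cov^\star))\,ds\bigr)$ is
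comparable to $Z$, has drift $\alpha\leq0$, and satisfies
$|\Theta b+\gamma|\leq cZ^2$. Convolve \eqref{e:fp} with $\wp_\rho$ and write
$\rho'=\rho+t-s$. By \eqref{e:heat},
\[
 \E[Z_t\wp_\rho(y-Y_t)]\leq c(t+\rho)^{-\frac d2}
 +c\int_0^t(\rho')^{-\frac12}\,\E[Z_s^2\wp_{2\rho'}(y-Y_s)]\,ds.
\]
Take $q=2d$. By H\"older's inequality, \eqref{e:Z} and
$s+2\rho'\geq t+\rho$,
\begin{align*}
 \E[Z_s^2\wp_{2\rho'}(y-Y_s)]
 &\leq\E[Z_s^{q+1}\wp_{2\rho'}(y-Y_s)]^{\frac1q}\,
      \E[Z_s\wp_{2\rho'}(y-Y_s)]^{1-\frac1q}\\
 &\leq c(\rho')^{-\frac14}\,m(r)^{1-\frac1q}(t+\rho)^{-\frac d2+\frac14}.
\end{align*}
Since $\int_0^t(\rho')^{-3/4}\,ds\leq c$, we obtain
$m(r)\leq c+c\,m(r)^{1-1/q}$. Hence $m(r)$ is bounded independently of $r$,
and the claim follows as $r\to0$.
\end{proof}

\subsection{Zygmund regularity}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Recall that $1\leq Z$ and $|b|\leq cZ$. By Proposition~\ref{p:bounded}, $Y_t$
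has a density $f(t)\leq ct^{-d/2}$, and
\[
 \|\mu_s[b]\|_{L^\infty}\leq cs^{-\frac d2},\qquad\|\mu_s[b]\|_{L^1}\leq c.
\]
From \eqref{e:heat} we get
\[
 \int_0^\infty\|\Delta_h^2\nabla\wp_s\|_{L^1}\,ds
 \leq c\int_0^\infty s^{-\frac12}\Bigl(1\wedge\frac{|h|^2}s\Bigr)\,ds=4c|h|.
\]
Apply $\Delta_h^2$ to \eqref{e:fp} with $\Theta=1$. In $L^1$ this gives
$\|\Delta_h^2f(t)\|_{L^1}\leq c|h|(t^{-1/2}+1)$. In $L^\infty$ we split the
integral at $t/2$:
\begin{align*}
 \|\Delta_h^2f(t)\|_{L^\infty}
 &\leq\|\Delta_h^2\wp_t\|_{L^\infty}
  +c\int_0^{t/2}\|\Delta_h^2\nabla\wp_{t-s}\|_{L^\infty}\,ds\\
 &\qquad+ct^{-\frac d2}\int_{t/2}^t\|\Delta_h^2\nabla\wp_{t-s}\|_{L^1}\,ds\\
 &\leq c|h|\bigl(t^{-\frac{d+1}2}+t^{-\frac d2}\bigr).
\end{align*}
The viscosity has entered only through the bound $|b|\leq cZ$, which is
uniform for $\nu\leq1$.
\end{proof}

\subsection{Higher regularity}

We approximate $b$ by a semimartingale, so that Lemma~\ref{l:fp} can be
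applied to it. From now on constants depend on $\nu$. Set
$J_t=1+\|u(t)\|_V^2+\|g(t)\|_H$. By \eqref{e:Z}, $\int_0^TZ^nJ\,dt$ has
finite moments of all orders, for every $n$.

\begin{lemma}\label{l:trunc}
For $K\geq1$ let $b_K^i=b_{\varphi_i}(\pi_Ku)$. Then
$db_K^i=\alpha_K^i\,dt+\scalar{\psi_K^i,dW}$, with
\[
 |b-b_K|\leq cK^{-2}J,\qquad|b_K|+\|\psi_K\|_H\leq cZ,\qquad
 |\alpha_K|\leq cK^{\frac12}ZJ.
\]
The processes $\gamma_K^{il}=\scalar{\psi_K^i,\cov^\star\varphi_l}$ are
semimartingales with drift bounded by $cKJ$ and bounded diffusion
coefficient. The constants do not depend on $K$.
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_i$, $D=D_\varphi$ and $u_K=\pi_Ku$. We have
\[
 b^i-b^i_K=\scalar{u-u_K,D(u+u_K)-\nu A\varphi},
\]
and $\|u-u_K\|_{V'}\leq K^{-2}\|u\|_V$. This proves the first bound.

Let $\chi=\pi_K\Pi_L(2Du_K-\nu A\varphi)$. By It\^o's formula,
$\psi_K^i=\cov^\star\chi$ and
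\[
 |\alpha_K^i|\leq|\scalar{g-\nu Au-B(u),\chi}|+c\Tr(\cov\cov^\star).
\]
Now $\|\chi\|_H\leq c(1+\|u\|_H)$, $\|\chi\|_V\leq c(1+\|u\|_V)$, and
$\|\chi\|_V\leq K\|\chi\|_H$. The only delicate term is
\begin{align*}
 |\scalar{B(u),\chi}|\leq\|u\|_{L^4}^2\|\chi\|_V
 &\leq c\|u\|_H^{\frac12}\|u\|_V^{\frac32}
   \bigl(K\|\chi\|_H\|\chi\|_V\bigr)^{\frac12}\\
 &\leq cK^{\frac12}ZJ.
\end{align*}
Finally, $\gamma_K^{il}$ is a constant plus $\scalar{u,\chi'}$, where
$\chi'=2\pi_K\Pi_L(D\pi_K\cov\cov^\star\varphi_l)$ is deterministic,
$\|\chi'\|_H\leq c$ and $\|\chi'\|_V\leq cK$. Test \eqref{e:abs} with
$\chi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:more}]
Fix a dyadic $\lambda\geq1$ and set
\[
 \Nc(\Theta)=\int_0^Tt^2\|P_\lambda\mu_t[\Theta]\|_{L^1}\,dt.
\]
Clearly $\Nc(\Theta)\leq c\,\E\int_0^T|\Theta|\,dt$. If $\Theta$ is as in
Lemma~\ref{l:fp}, then \eqref{e:fp} for $t^2\Theta_t$ and \eqref{e:heatLP}
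give
\begin{equation}\label{e:gain}
 \Nc(\Theta)\leq c\lambda^{-1}\Nc(\Theta b+\gamma)
 +c\lambda^{-2}\,\E\int_0^T(|\Theta|+|\alpha|)\,dt.
\end{equation}
Choose $K=\lambda^{4/5}$. By Lemma~\ref{l:trunc}, the drift of $b_K^ib_K^l$
is bounded by $cK^{1/2}Z^2J$. Thus \eqref{e:gain} and the trivial bound
yield
\[
 \Nc(b_K^ib_K^l)+\Nc(\gamma_K^{il})\leq c\lambda^{-1}+c\lambda^{-2}K
 \leq c\lambda^{-1}.
\]
Moreover $\Nc(b_K^i(b^l-b_K^l))\leq cK^{-2}\leq c\lambda^{-1}$. We insert
these bounds in \eqref{e:gain} for $\Theta=b_K^i$, and find
\begin{equation}\label{e:Nb}
 \Nc(b)\leq cK^{-2}+\Nc(b_K)
 \leq c\bigl(K^{-2}+\lambda^{-2}+\lambda^{-2}K^{\frac12}\bigr)
 \leq c\lambda^{-\frac85}.
\end{equation}

Let $h_\lambda(t)=t^2\|P_\lambda f(t)\|_{L^1}$. By \eqref{e:fp} with
$\Theta_t=t^2$,
\[
 h_\lambda(t)\leq c\int_0^t\e^{-\lambda^2(t-r)/c}
 \Bigl(\lambda r^2\|P_\lambda\mu_r[b]\|_{L^1}
 +r\|P_\lambda f(r)\|_{L^1}\Bigr)\,dr.
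\]
Theorem~\ref{t:main} gives $r\|P_\lambda f(r)\|_{L^1}\leq c\lambda^{-1}$.
Divide $[0,T]$ into intervals $I$ of length $T\lambda^{-2}$. By \eqref{e:Nb},
\begin{equation}\label{e:sumI}
 \sum_I\sup_Ih_\lambda\leq c\bigl(\lambda\,\Nc(b)+\lambda^{-1}\bigr)
 \leq c\lambda^{-\frac35}.
\end{equation}
So $h_\lambda$ exceeds $\lambda^{-s}$ on at most $c\lambda^{s-3/5}$ of the
intervals. A time $t\in(0,T]$ with $f(t)\notin B^s_{1,\infty}$ lies in one of
them for infinitely many $\lambda$. The set of these times has zero
$\kappa$--dimensional Hausdorff measure whenever
$\sum_\lambda\lambda^{s-3/5-2\kappa}<\infty$, that is for
$\kappa>\frac{5s-3}{10}$.

In the stationary case $\|P_\lambda f(t)\|_{L^1}$ does not depend on $t$, and
\eqref{e:sumI} bounds it by $c\lambda^{-13/5}$. In both cases the statement
for general $p$ follows from Theorem~\ref{t:main} and
$\|P_\lambda f\|_{L^p}\leq\|P_\lambda f\|_{L^1}^{1/p}
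\|P_\lambda f\|_{L^\infty}^{1-1/p}$.
\end{proof}

\section{Optimality}\label{s:sharp}

Replacing $u(t)$ by $\nu^{-1}u(t/\nu)$, we assume $\nu=1$. We build a
deterministic family of solutions on $(0,1]\times\R^3$, and then scale it
down to a short time interval on the torus.

\subsection{One vortex}

The kernel $\Gamma_t$ of $\e^{t\Delta}\Pi_L\Div$ on $\R^3$ satisfies the
Oseen bound $|\Gamma_t(x)|\leq c(\sqrt t+|x|)^{-4}$, see
\cite[Chapter 11]{LR02}. Define
\[
 \Bc(v,h)(t)=-\int_0^t\Gamma_{t-s}\star(v\otimes h+h\otimes v)(s)\,ds.
\]
On periodic fields this agrees with the corresponding operator on the torus.
Let $\Xc_\kappa$ be the space of vector fields on $(0,1]\times\R^3$ with
finite norm
\[
 \|h\|_{(\kappa)}=\sup_{0<t\leq1}t^{\frac12-\kappa}\|h(t)\|_{L^\infty}.
\]
The norm increases with $\kappa$. Since $\|\Gamma_t\|_{L^1}\leq ct^{-1/2}$,
\begin{equation}\label{e:bil}
 \|\Bc(v,h)\|_{(\kappa+\kappa')}\leq c\|v\|_{(\kappa)}\|h\|_{(\kappa')}
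 \qquad\text{if }\kappa+\kappa'>0.
\end{equation}
An operator is \emph{causal} if its output on $(0,t]$ depends only on its
input on $(0,t]$, for every $t$. The next lemma is proved in the appendix.

\begin{lemma}\label{l:vortex}
Let $D\neq0$ be a symmetric traceless $3\times3$ matrix. There are
$a\in(0,\frac18]$, $R\geq1$, a field $w\in\Xc_a$, and a smooth divergence
free field $U$ on $(0,1]\times\R^3$, such that
\begin{enumerate}
 \item[(i)] $U$ is supported in $\Pc=\{|x|\leq R\sqrt t\}$ and
  $|\partial_t^j\nabla^kU|\leq c_{jk}t^{-(1+2j+k)/2}$;
 \item[(ii)] $w=\Bc(U,w)$ and $\int_0^1\int_{\R^3}U\cdot Dw\,dx\,dt=1$;
 \item[(iii)] $I-\Bc(U,\cdot)$ has a bounded, linear, causal right inverse
  $\Rc$ on $\Xc_{2a}$.
\end{enumerate}
\end{lemma}

\subsection{Many vortices}

Let $\Lambda\subset\R^3$ be a set whose points are at mutual distance at
least $L\geq4R$. We assume that $\Lambda$ is periodic, with $M$ points in a
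cubic period cell $Q$, and ``periodic'' refers to this cell. For
$k\in\Lambda$ let $U_k$, $w_k$, $\Pc_k$, $\Rc_k$ be the translates by $k$ of
$U$, $w$, $\Pc$, $\Rc$. Put $U_\Lambda=\sum_kU_k$, $w_\Lambda=\sum_kw_k$, and
\[
 [h]=\sup_{0<t\leq1}\|h(t)\|_{L^2(Q)}.
\]
Constants in this subsection do not depend on $\Lambda$ or $Q$. Note that
$[U_\Lambda]\leq cM^{1/2}$.

\begin{lemma}\label{l:sum}
Let $\kappa\in\{a,2a\}$, and let $(h_k)_{k\in\Lambda}$ be fields with
$\|h_k\uno_{\Pc_k}\|_{(\kappa)}\leq1$. Then $\Sigma=\sum_k\Bc(U_k,h_k)$
satisfies
\[
 \|\Sigma\|_{(\kappa)}\leq c,\qquad[\Sigma]\leq cM^{\frac12},\qquad
 \bigl\|(\Sigma-\Bc(U_k,h_k))\uno_{\Pc_k}\bigr\|_{(2a)}\leq cL^{-4}.
\]
If $L$ is large enough, $I-\Bc(U_\Lambda,\cdot)$ has a causal right inverse
$\Rc_\Lambda$ on $\Xc_{2a}$, of norm at most $c$, which preserves
periodicity.
\end{lemma}
\begin{proof}
We claim that
\[
 |\Bc(U_k,h_k)(t,x)|\leq ct^{\kappa-\frac12}
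 \bigl(1+|x-k|/\sqrt t\bigr)^{-4}.
\]
For $|x-k|\leq2R\sqrt t$ this is \eqref{e:bil}. Otherwise the Oseen bound
gives the estimate $c|x-k|^{-4}\int_0^ts^{\kappa-1}s^{3/2}\,ds$, and the
claim follows.

Summing over $k$ proves the first inequality. It also gives
$\|\Sigma(t)\|_{L^1(Q)}\leq cMt^{\kappa+1}$, and the second inequality
follows by interpolation. On $\Pc_k$ the other terms add up to at most
$cL^{-4}t^{\kappa+3/2}$, which proves the third.

Now set $\tilde\Rc h=h+\sum_k\Bc(U_k,\Rc_kh)$. This operator is bounded and
causal. Since $\Rc_kh=h+\Bc(U_k,\Rc_kh)$, the third inequality gives
$\|(\tilde\Rc h-\Rc_kh)\uno_{\Pc_k}\|_{(2a)}\leq cL^{-4}\|h\|_{(2a)}$.
Therefore
\[
 \bigl(I-\Bc(U_\Lambda,\cdot)\bigr)\tilde\Rc h-h
 =\sum_k\Bc(U_k,\Rc_kh-\tilde\Rc h)
\]
has norm at most $cL^{-4}\|h\|_{(2a)}$. For large $L$ a Neumann series
corrects $\tilde\Rc$ to a right inverse. All operators involved are causal
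and commute with the periods of $\Lambda$.
\end{proof}

Taking $h_k=w_k$ we obtain
\begin{equation}\label{e:wL}
 \|w_\Lambda\|_{(a)}\leq c,\qquad[w_\Lambda]\leq cM^{\frac12},\qquad
 \|(w_\Lambda-w_k)\uno_{\Pc_k}\|_{(2a)}\leq cL^{-4}.
\end{equation}

\begin{lemma}\label{l:fixed}
There is $\delta_0>0$ with the following property. Let
$0<\delta\leq\delta_0$, $L^{-4}\leq\delta$, $\varsigma\in[-1,1]$, and let $z$
be a periodic field with
\begin{equation}\label{e:zsmall}
 \|z\|_{(2a)}\leq\delta^2,\qquad\|z\|_{(2a)}[z]\leq\delta^2M^{\frac12}.
\end{equation}
Then the equation
\begin{equation}\label{e:mild}
 v=z+\Bc(U_\Lambda,v)+\tfrac12\Bc(v,v)
\end{equation}
has a periodic solution $v=z+\varsigma\delta w_\Lambda+y$ with
$\|y\|_{(2a)}\leq c\delta^2$ and $[y]\leq c\delta^2M^{1/2}$. The field $y$
depends continuously on $(\varsigma,z)\in[-1,1]\times\Xc_{2a}$, and causally
on $z$.
\end{lemma}
\begin{proof}
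Since $w_k=\Bc(U_k,w_k)$, equation \eqref{e:mild} reads
$y-\Bc(U_\Lambda,y)=\Phi(y)$, where
\[
 \Phi(y)=\Bc(U_\Lambda,z)+\varsigma\delta\sum_k\Bc(U_k,w_\Lambda-w_k)
 +\tfrac12\Bc(v,v).
\]
By Lemma~\ref{l:sum}, \eqref{e:bil} and \eqref{e:wL}, on the ball
$\|y\|_{(2a)}\leq\delta$ we have $\|v\|_{(a)}\leq c\delta$ and
$\|\Phi(y)\|_{(2a)}\leq c\delta^2$. On this ball $\Phi$ has Lipschitz
constant $c\delta$. For small $\delta_0$ the iteration $y_0=0$,
$y_{n+1}=\Rc_\Lambda\Phi(y_n)$ therefore converges to a solution, and
$\|y_n\|_{(2a)}\leq c\delta^2$. Continuity and causality follow from the
construction.

It remains to bound $[y]$. Young's inequality on $Q$ gives
$[\Bc(h,h')]\leq c\|h\|_{(a)}[h']$. Write
$y_{n+1}=\Bc(U_\Lambda,y_{n+1})+\Phi(y_n)$. By Lemma~\ref{l:sum}, the terms
containing $U_\Lambda$ or $U_k$ contribute at most $c\delta^2M^{1/2}$. With
$v'=\varsigma\delta w_\Lambda+y_n$, the remaining term is
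$\frac12\Bc(z,z)+\frac12\Bc(2z+v',v')$. Hence, by \eqref{e:zsmall} and
\eqref{e:wL},
\[
 [y_{n+1}]\leq c\delta^2M^{\frac12}+c\delta\bigl(\delta M^{\frac12}+[y_n]\bigr).
\]
For small $\delta_0$ we conclude by induction and Fatou's lemma.
\end{proof}

\subsection{Steering one observable}

The next proposition is the core of the construction. With a fixed
deterministic force, the choice of the solution acts as a feedback control on
$\scalar{u,\varphi}$.

\begin{proposition}\label{p:step}
Assume \eqref{a:cont}. Let $\varphi\in H\setminus\{0\}$ be smooth and
$\eta\in(0,1)$. Let $u$ be a Leray--Hopf solution on $[0,\tau]$ with
$u(\tau)\in V$ almost surely. There is $m>0$ such that, for every
sufficiently small $\epsilon>0$, there are a deterministic force $g$ with
$\|g\|_{L^1(\tau,\tau+\epsilon;H)}\leq\eta$ and a real Borel function $\Xi$
of $u(\tau)$ with the following property.

For every Borel function $\varsigma$ of $u(\tau)$ with values in $[-1,1]$,
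the solution $u$ has a Leray--Hopf continuation to $[0,\tau+\epsilon]$, with
force $g$ after time $\tau$, such that
\begin{equation}\label{e:step}
 \E\bigl|\scalar{u(\tau+\epsilon),\varphi}-\Xi
 -\scalar{\cov^\star\varphi,W_{\tau+\epsilon}-W_\tau}
 -\varsigma m\epsilon\bigr|\leq\eta m\epsilon.
\end{equation}
\end{proposition}
\begin{proof}
Shift time so that $\tau=0$. Write $D=D_\varphi$ and $b=b_\varphi$. Since
$\|\nabla\varphi\|_{L^2}^2=2\|D\|_{L^2}^2$, there is $x_0$ with
$D(x_0)\neq0$. Apply Lemma~\ref{l:vortex} to the traceless matrix $D(x_0)$.
We shall fix, in this order, $E\in(0,1)$ small, $\delta\in(0,\delta_0]$
small and $N\geq1$ large, and then let $\epsilon\to0$. Constants $c$ do not
depend on these parameters or on $\varsigma$.

\emph{Step 1: the force.} Let $r=\sqrt\epsilon$,
$n=\lfloor(E/r)^{1/3}\rfloor$, and
\[
 \Lambda=r^{-1}\bigl(x_0+\sqrt r\,\{1,\dots,n\}^3+2\pi\Z^3\bigr).
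\]
For small $r$ we can take $L=r^{-1/2}$, and $Q$ has side $2\pi/r$. Moreover
$M=n^3$, so that $Mr\leq E$ and $Mr\to E$. For a periodic field $h$ put
$h^r(t,x)=r^{-1}h(t/r^2,x/r)$. This is a field on $(0,\epsilon]\times\T^3$,
and $\sup_t\|h^r(t)\|_{L^2}=r^{1/2}[h]$. The support of $U_\Lambda^r$ shrinks
to $x_0$, because $n\sqrt r\to0$. Define
\[
 g=\partial_tU_\Lambda^r+AU_\Lambda^r+B(U_\Lambda^r).
\]
The vortices have disjoint supports, so Lemma~\ref{l:vortex}(i) gives
$\|g(t)\|_H\leq cM^{1/2}t^{-3/4}$. Thus
$\|g\|_{L^1(0,\epsilon;H)}\leq cE^{1/2}$, and we fix $E$ so that this is at
most $\eta$.

\emph{Step 2: the solution.} Let $\theta=0$ if $\|u(0)\|_V>N$. Otherwise let
$\theta=\epsilon\wedge\inf\{t:\|\zeta(t)\|_{L^\infty}\geq1\}$. Define $z$
through
\[
 z^r(t)=\uno_{\{\|u(0)\|_V\leq N\}}\e^{-tA}u(0)+\zeta(t\wedge\theta).
\]
Since $V\subset L^6$, we have $\|z^r(t)\|_{L^\infty}\leq cNt^{-1/4}$ and
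$\|z^r(t)\|_{L^2}\leq cN$. As $2a\leq\frac14$, this gives
$\|z\|_{(2a)}\leq cNr^{1/2}$ and $[z]\leq cNr^{-1/2}$. Since $M\to\infty$,
the assumptions of Lemma~\ref{l:fixed} hold for small $r$. Let $v$ be the
solution it provides, and set $u=U_\Lambda^r+v^r$ on $(0,\theta]$.

By causality $u$ is adapted. By \eqref{e:mild} and the definition of $g$,
\[
 u(t)=\e^{-tA}u(0)+\zeta(t)+\int_0^t\e^{-(t-s)A}(g-B(u))\,ds,
 \qquad t\leq\theta.
\]
Up to deterministic factors, $\|U_\Lambda^r(t)\|_{L^4}^4$ is bounded by
$t^{-1/2}$, and
$\|v^r(t)\|_{L^4}^4\leq\|v^r(t)\|_{L^2}^2\|v^r(t)\|_{L^\infty}^2$ is bounded
by $t^{2a-1}$. Hence $B(u)\in L^2(0,\theta;V')$. By the linear theory of the
stochastic Stokes equation, $u\in C([0,\theta];H)\cap L^2(0,\theta;V)$, and
It\^o's formula for $\|u\|_H^2$ gives the energy equality on $[0,\theta]$. We
continue $u$ after $\theta$ by Lemma~\ref{l:standard}(ii).

\emph{Step 3: the drift on the event $G=\{\theta=\epsilon\}$.} Write
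$u=z^r+\tilde u$, with $\tilde u=(U_\Lambda+\varsigma\delta w_\Lambda+y)^r$.
By \eqref{e:mild} and $\|\Gamma_t\|_{L^1}\leq ct^{-1/2}$,
\[
 \|\tilde u(t)\|_{L^1}\leq\|U_\Lambda^r(t)\|_{L^1}
 +c\sqrt t\,\sup_s\bigl(\|U_\Lambda^r\|_{L^2}+\|v^r\|_{L^2}\bigr)^2
 \leq cN^2r.
\]
Therefore
\[
 \Bigl|b(u)-b(z^r)-\int_{\T^3}\tilde u\cdot D\tilde u\Bigr|
 \leq c(1+\|z^r\|_{L^\infty})\|\tilde u\|_{L^1}\leq cN^3rt^{-\frac14}.
\]
The average of the right hand side over $(0,\epsilon)$ is $cN^3r^{1/2}$,
which tends to zero. Also
$\|z^r(t)-u(0)\|_H\leq N\sqrt t+c\|\zeta(t)\|_{L^\infty}$. By
\eqref{a:cont} and dominated convergence,
\[
 \E\Bigl[\uno_G\sup_{t\leq\epsilon}|b(z^r(t))-b(u(0))|\Bigr]\longrightarrow0.
\]
The $L^2$ norms of $U_\Lambda^r$ and $w_\Lambda^r$ are at most $cE^{1/2}$,
and that of $y^r$ is at most $c\delta^2E^{1/2}$. Hence
\[
 \Bigl|\int_{\T^3}\tilde u\cdot D\tilde u
 -\int_{\T^3}U_\Lambda^r\cdot DU_\Lambda^r
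 -2\varsigma\delta\int_{\T^3}U_\Lambda^r\cdot Dw_\Lambda^r\Bigr|
 \leq c\delta^2E.
\]
Finally, $D\to D(x_0)$ uniformly on the support of $U_\Lambda^r$. By scaling,
\eqref{e:wL} and Lemma~\ref{l:vortex}(ii),
\[
 \frac1\epsilon\int_0^\epsilon\int_{\T^3}U_\Lambda^r\cdot Dw_\Lambda^r\,dx\,dt
 =\frac{Mr^3}{\epsilon}(1+o(1))\longrightarrow E.
\]

\emph{Step 4: conclusion.} Set $m=2\delta E$ and
\[
 \Xi=\scalar{u(0),\varphi}+\epsilon\,b(u(0))
 +\int_0^\epsilon\Bigl(\scalar{g,\varphi}
 +\int_{\T^3}U_\Lambda^r\cdot DU_\Lambda^r\,dx\Bigr)\,dt.
\]
By \eqref{e:tested}, the random variable in \eqref{e:step} is always bounded
by $c\epsilon\sup_{[0,\epsilon]}Z$. By \eqref{e:Z}, the complement of $G$
contributes at most $c\epsilon\,\Prob[G^c]^{1/2}$ to the expectation. By
\eqref{a:cont}, $\Prob[G^c]\leq\Prob[\|u(0)\|_V>N]+o(1)$. Together with
Step~3, the left hand side of \eqref{e:step} is at most
\[
 \epsilon\Bigl(c\delta m+c\,\Prob[\|u(0)\|_V>N]^{\frac12}+o(1)\Bigr),
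\]
where $o(1)\to0$ as $\epsilon\to0$, uniformly in $\varsigma$. Choose $\delta$
so that the first term is at most $\eta m/3$. Then choose $N$, and finally
$\epsilon$, so that the same is true for the other two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
In case (b), replace $\varphi$ by a non--zero element of $F$ with
$\cov^\star\varphi=0$. Put $X_t=\scalar{u(t),\varphi}$ and
$\sigma=\|\cov^\star\varphi\|_H$. Start from any Leray--Hopf solution on
$[0,t_0]$ with $u(0)=x$ and zero force, and let $T_0=t_0$.

Suppose that the force and the solution are defined on $[0,T_{j-1}]$.
Continue with zero force. By Fubini's theorem there is $\tau_j>T_{j-1}$, as
close to $T_{j-1}$ as we wish, such that $u(\tau_j)\in V$ almost surely.
Apply Proposition~\ref{p:step} at time $\tau_j$, with
$\eta\leq\min(\frac1{20},4^{-j})$ and $\epsilon$ small, and set
$T_j=\tau_j+\epsilon$. We choose $\varsigma$ as follows.

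\emph{Case (a).} Let $\xi_j=1/(\sigma\sqrt\epsilon)$ and
$\vartheta=\xi_jm\epsilon$. For small $\epsilon$ we have $\vartheta\leq1$.
Since $|\cos|+|\sin|\geq1$, one of the choices
$\varsigma_0=\operatorname{sign}\cos(\xi_j\Xi)$ and
$\varsigma_0=\operatorname{sign}\sin(\xi_j\Xi)$, with
$\operatorname{sign}0=1$, gives
$|\E[\varsigma_0\e^{\im\xi_j\Xi}]|\geq\frac12$. Now
\[
 \E\,\e^{\im(\xi_j\Xi+\varsigma_0\vartheta)}
 -\E\,\e^{\im(\xi_j\Xi-\varsigma_0\vartheta)}
 =2\im\sin\vartheta\;\E[\varsigma_0\e^{\im\xi_j\Xi}].
\]
So one of $\varsigma=\pm\varsigma_0$ satisfies
$|\E\,\e^{\im(\xi_j\Xi+\varsigma\vartheta)}|\geq\frac12\sin\vartheta$. The
Gaussian increment in \eqref{e:step} is independent of $u(\tau_j)$ and has
variance $\xi_j^{-2}$. Hence
\[
 |\E\,\e^{\im\xi_jX_{T_j}}|
 \geq\tfrac12\e^{-\frac12}\sin\vartheta-\tfrac1{20}\vartheta
 \geq\frac\vartheta5=\frac m{5\sigma^2\xi_j}.
\]
The number $m$ does not depend on $\epsilon$. For $\epsilon$ small enough we
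therefore have $\xi_j>j$ and
\begin{equation}\label{e:casea}
 |\E\,\e^{\im\xi_jX_{T_j}}|>j\,\omega(\xi_j)/\xi_j.
\end{equation}

\emph{Case (b).} Take $\epsilon$ so small that $\ell_j=2m\epsilon\leq1$.
Choose $\varsigma\in[-1,1]$ so that $\Xi+\varsigma m\epsilon\in\ell_j\Z$. The
Gaussian increment vanishes, and \eqref{e:step} gives
\begin{equation}\label{e:caseb}
 \E[\dist(X_{T_j},\ell_j\Z)]<4^{-j}\ell_j.
\end{equation}

\emph{The limit.} Consider Leray--Hopf solutions on $[0,t_0+1]$ with $u(0)=x$
and force of norm at most $1$ in $L^1_tH$. By \eqref{e:tested} and
\eqref{e:Z}, they all satisfy
\[
 \E|X_t-X_s|\leq c|t-s|^{\frac12}+c\|g\|_{L^1(s,t;H)}.
\]
The inequalities \eqref{e:casea} and \eqref{e:caseb} are strict and involve
Lipschitz functions of $X_{T_j}$. So there is $\eta_j>0$ such that they
remain true with $X_t$ in place of $X_{T_j}$, whenever $t-T_j$ and
$\|g\|_{L^1(T_j,t;H)}$ are at most $\eta_j$. At stage $j$ we take
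$T_j-T_{j-1}$ and $\eta$ at most $2^{-j}\min_{0\leq i<j}\eta_i$.

Then $T_j\uparrow T\leq t_0+\eta_0$, and the total force has norm at most
$\eta_0$. The laws of $(u,W)$ on the intervals $[0,T_j]$ are consistent, and
define a solution on $[0,T)$ by Kolmogorov's extension theorem. By
\eqref{e:Z} and \eqref{e:tested}, $u(t)$ has a weak limit in $H$ as
$t\uparrow T$. The energy inequality extends to $t=T$ by lower
semicontinuity, and Lemma~\ref{l:standard}(ii) continues the solution after
$T$. By construction, \eqref{e:casea} or \eqref{e:caseb} holds for $X_T$, for
every $j$.

In case (b), Markov's inequality and the Borel--Cantelli lemma show that
$X_T$ almost surely belongs to
\[
 \liminf_j\{y\in\R:\dist(y,\ell_j\Z)\leq2^{-j}\ell_j\}.
\]
This set is Lebesgue null, and so is its preimage in $F$ under
$\scalar{\cdot,\varphi}$.

In case (a) we have proved the first claim. Suppose that
$f_F(T)\in B^s_{p,\infty}$, where we may assume $1<s<2$. All moments of
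$f_F(T)$ are finite, so for $\rho\geq1$, $|h|\leq1$ and every $n$,
\[
 \|\Delta_h^2f_F(T)\|_{L^1}\leq c\rho^d|h|^s+c_n\rho^{-n}.
\]
With $\rho=|h|^{-(s-1)/(2d)}$ and $n$ large, this is at most
$c|h|^{(1+s)/2}$. For $h=\pi\varphi/(\xi\|\varphi\|_H^2)$ we have
$4|\E\,\e^{\im\xi X_T}|\leq\|\Delta_h^2f_F(T)\|_{L^1}$. This contradicts the
first claim when $\omega(\xi)=1/\log(2+\xi)$.
\end{proof}

\appendix
\section{A weakly unstable vortex}

Here we prove Lemma~\ref{l:vortex}. Let $L^2_\sigma$ be the space of square
integrable divergence free fields on $\R^3$, complexified when spectra are
involved. The only deep input is the following result.

\begin{theorem}[{\cite[Theorem 1.3(A)]{ABC22}}]\label{t:abc}
There are a real divergence free field $\bar U\in C_c^\infty(\R^3)$, a number
$\lambda$ with $\operatorname{Re}\lambda>0$, and a non--zero
$\bar w\in L^2_\sigma\cap\bigcap_kH^k(\R^3)$, such that
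\[
 \tfrac12(1+x\cdot\nabla)\bar w+\Delta\bar w
 -\Pi_L(\bar U\cdot\nabla\bar w+\bar w\cdot\nabla\bar U)=\lambda\bar w.
\]
\end{theorem}

We work with the linearised equation
\begin{equation}\label{e:lin}
 \partial_tw-\Delta w+\Pi_L\Div(U\otimes w+w\otimes U)=-\Pi_L\Div G.
\end{equation}
If $|U|\leq ct^{-1/2}$, it is well posed in $L^2_\sigma$ from any time $s>0$.
The energy estimate gives, with a constant independent of $s$,
\begin{equation}\label{e:linenergy}
 \sup_{[s,2s]}\|w\|_{L^2}+\|\nabla w\|_{L^2(s,2s;L^2)}
 \leq c\bigl(\|w(s)\|_{L^2}+\|G\|_{L^2(s,2s;L^2)}\bigr).
\end{equation}
Let $S(t,s)$ be the evolution operator for $G=0$.

\begin{proof}[Proof of Lemma~\ref{l:vortex}]
\emph{Step 1: lowering the growth rate.} For $\beta\in[0,1]$ consider
\eqref{e:lin} with $U=\beta t^{-1/2}\bar U(x/\sqrt t)$, and define
\[
 Q_\beta h=\sqrt2\,(S(2,1)h)(\sqrt2\,\cdot).
\]
Then $\|Q_0\|\leq2^{-1/4}$, and $\beta\mapsto Q_\beta$ is norm continuous by
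\eqref{e:linenergy}. Moreover $Q_\beta-Q_0$ is compact. Indeed, by
\eqref{e:linenergy} and the Aubin--Lions lemma, $h\mapsto S(\cdot,1)h$ is
compact from $L^2_\sigma$ to $L^2(1,2;L^2_{\rm loc})$. Since $U$ has compact
support, $h\mapsto U\otimes S(\cdot,1)h$ is compact with values in
$L^2(1,2;L^2)$. Now use \eqref{e:linenergy} for the heat equation.

Hence the spectrum of $Q_\beta$ outside the closed disc of radius $2^{-1/4}$
consists of isolated eigenvalues of finite multiplicity. The spectrum is
upper semicontinuous and such eigenvalues are stable under perturbation
\cite[Chapter IV, \S3]{Kat95}. Therefore the maximum of $2^{-1/4}$ and the
spectral radius of $Q_\beta$ is continuous in $\beta$. It equals $2^{-1/4}$
at $\beta=0$. It is at least $2^{\operatorname{Re}\lambda}$ at $\beta=1$,
because $t^{\lambda-1/2}\bar w(x/\sqrt t)$ solves \eqref{e:lin} with $G=0$,
so that $Q_1\bar w=2^\lambda\bar w$.

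Put $a=\min(\operatorname{Re}\lambda,\frac18)$ and fix $\beta$ such that
$Q_\beta$ has spectral radius $2^a$. By self--similarity,
$\|S(2^ns,s)\|=2^{n/4}\|Q_\beta^n\|$. The spectral radius formula and
\eqref{e:linenergy} then give
\begin{equation}\label{e:growth}
 \|S(t,s)\|_{L^2\to L^2}\leq c\,(t/s)^{\frac14+\frac32a},\qquad 0<s\leq t.
\end{equation}
Choose $w_0\neq0$ with $Q_\beta w_0=\mu w_0$ and $|\mu|=2^a$. The formula
\[
 w(t)=\mu^{-n}S(t,2^{-n})\bigl[2^{n/2}w_0(2^{n/2}\,\cdot)\bigr],
 \qquad t\geq2^{-n},
\]
does not depend on $n$. It defines a solution of \eqref{e:lin} with $G=0$,
with $\|w(t)\|_{L^2}\leq ct^{a+1/4}$. Taking the real or the imaginary part,
we may assume that $w$ is real and $w(1)\neq0$.

\emph{Step 2: producing a stress.} We claim that $\Pi_L(Dw(1))\neq0$.
Otherwise, for a.e.\ $\xi$, the vector $\widehat{w(1)}(\xi)\in\xi^\perp$ lies
in the kernel of the compression of $D$ to $\xi^\perp$. The determinant of
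this compression is $\xi\cdot\operatorname{adj}(D)\xi/|\xi|^2$. It is
non--zero for a.e.\ $\xi$, because a non--zero symmetric traceless matrix has
rank at least two. This contradicts $w(1)\neq0$.

So there is a divergence free $U'\in C_c^\infty(\R^3)$ with
$\int U'\cdot Dw(1)\,dx\neq0$. Modify $U$ on $[1,1+\iota]$ by a smooth convex
interpolation in time that ends with $U(1+\iota)=U'$, and continue $w$ by
\eqref{e:lin}. The field $U$ is bounded on this interval uniformly in
$\iota$. Hence $\|w(1+\iota)-w(1)\|_{L^2}\to0$ as $\iota\to0$, by Duhamel's
formula. For small $\iota$ the continuous function
$t\mapsto\int U\cdot Dw\,dx$ does not vanish at $1+\iota$. Its integral over
$(0,t_*)$ is therefore non--zero for some $t_*\leq1+\iota$.

Restrict to $(0,t_*]$, rescale parabolically to $(0,1]$, and multiply $w$ by
a constant so that the integral equals one. Now (i) holds for a suitable $R$.
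The bound \eqref{e:growth} and $\|w(t)\|_{L^2}\leq ct^{a+1/4}$ are still
valid on $(0,1]$. Duhamel's formula gives $w=\Bc(U,w)$.

\emph{Step 3: the right inverse.} Let $\|h\|_{(2a)}\leq1$ and
$G=U\otimes h+h\otimes U$. By (i), $\|G(t)\|_{L^2}\leq ct^{2a-1/4}$. For
$n\geq0$ let $y_n$ be the solution of \eqref{e:lin} with source
$G\uno_{(2^{-n-1},2^{-n})}(t)$ that vanishes for $t\leq2^{-n-1}$. By
\eqref{e:linenergy} and \eqref{e:growth},
\[
 \|y_n(t)\|_{L^2}\leq c\,2^{-n(2a+\frac14)}(2^nt)^{\frac14+\frac32a}
 =c\,2^{-\frac{na}2}t^{\frac14+\frac32a}.
\]
Only the indices with $2^{-n-1}<t$ contribute to $y(t)=\sum_ny_n(t)$. Hence
$\|y(t)\|_{L^2}\leq ct^{2a+1/4}$, and Duhamel's formula gives
$y=\Bc(U,h+y)$. The map $\Rc h=h+y$ is linear and causal, and
$\Rc h-\Bc(U,\Rc h)=h$.

\emph{Step 4: from $L^2$ to $L^\infty$.} Let $\kappa>0$, and let $(p,q)$ be
$(2,4)$ or $(4,\infty)$. The Oseen bound gives
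$\|\Gamma_t\|_{L^{4/3}}\leq ct^{-7/8}$. By Young's inequality and
$|U|\leq ct^{-1/2}$, we obtain
\[
 \|\Bc(U,v)(t)\|_{L^q}\leq ct^{\kappa-\frac12+\frac3{2q}}
 \sup_{0<s\leq1}s^{\frac12-\kappa-\frac3{2p}}\|(v\uno_\Pc)(s)\|_{L^p}.
\]
Two applications with $v=w$ and $\kappa=a$ show that $w\in\Xc_a$. For $h$ as
in Step~3 we have $\|(h\uno_\Pc)(s)\|_{L^p}\leq cs^{2a-1/2+3/(2p)}$. Two
applications with $v=h+y$ and $\kappa=2a$ then give $\|y\|_{(2a)}\leq c$.
This completes the proof of (ii) and (iii).
\end{proof}

\begin{thebibliography}{BJLZ23}

\bibitem[ABC22]{ABC22}
D.~Albritton, E.~Bru\'e, and M.~Colombo, \emph{Non-uniqueness of Leray
solutions of the forced Navier--Stokes equations}, Ann. of Math. (2)
\textbf{196} (2022), 415--455.

\bibitem[ABC23]{ABC23}
\bysame, \emph{Gluing non-unique Navier--Stokes solutions}, Ann. PDE
\textbf{9} (2023), arXiv:2209.03530.

\bibitem[BCD11]{BCD11}
H.~Bahouri, J.-Y.~Chemin, and R.~Danchin, \emph{Fourier analysis and
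nonlinear partial differential equations}, Springer, 2011.

\bibitem[BJLZ23]{BJLZ23}
E.~Bru\'e, R.~Jin, Y.~Li, and D.~Zhang, \emph{Non-uniqueness in law of Leray
solutions to 3D forced stochastic Navier--Stokes equations}, 2023,
arXiv:2309.09753.

\bibitem[BK17]{BK17}
D.~Ba\~nos and P.~Kr\"uhner, \emph{H\"older continuous densities of solutions
of SDEs with measurable and path dependent drift coefficients}, Stochastic
Process. Appl. \textbf{127} (2017), arXiv:1604.08181.

\bibitem[BKR01]{BKR01}
V.~I.~Bogachev, N.~V.~Krylov, and M.~R\"ockner, \emph{On regularity of
transition probabilities and invariant measures of singular diffusions under
minimal conditions}, Comm. Partial Differential Equations \textbf{26} (2001),
2037--2080.

\bibitem[BRS09]{BRS09}
V.~I.~Bogachev, M.~R\"ockner, and S.~V.~Shaposhnikov, \emph{Positive
densities of transition probabilities of diffusion processes}, Theory Probab.
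Appl. \textbf{53} (2009).

\bibitem[DPZ92]{DPZ92}
G.~Da~Prato and J.~Zabczyk, \emph{Stochastic equations in infinite
dimensions}, Cambridge University Press, 1992.

\bibitem[DR14]{DR14}
A.~Debussche and M.~Romito, \emph{Existence of densities for the 3D
Navier--Stokes equations driven by Gaussian noise}, Probab. Theory Related
Fields \textbf{158} (2014), 575--596.

\bibitem[Fla08]{Fla08}
F.~Flandoli, \emph{An introduction to 3D stochastic fluid dynamics}, Lecture
Notes in Math., vol. 1942, Springer, 2008, pp.~51--150.

\bibitem[FP10]{FP10}
N.~Fournier and J.~Printems, \emph{Absolute continuity for some
one-dimensional processes}, Bernoulli \textbf{16} (2010), 343--360.

\bibitem[HZZ24a]{HZZ24a}
M.~Hofmanov\'a, R.~Zhu, and X.~Zhu, \emph{Non-uniqueness in law of stochastic
3D Navier--Stokes equations}, J. Eur. Math. Soc. \textbf{26} (2024),
arXiv:1912.11841.

\bibitem[HZZ24b]{HZZ24b}
\bysame, \emph{Non-uniqueness of Leray--Hopf solutions for stochastic forced
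Navier--Stokes equations}, Electron. J. Probab. \textbf{29} (2024),
arXiv:2309.03668.

\bibitem[JS15]{JS15}
H.~Jia and V.~\v{S}ver\'ak, \emph{Are the incompressible 3d Navier--Stokes
equations locally ill-posed in the natural energy space?}, J. Funct. Anal.
\textbf{268} (2015), 3734--3766.

\bibitem[Kat95]{Kat95}
T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1995.

\bibitem[LR02]{LR02}
P.~G.~Lemari\'e-Rieusset, \emph{Recent developments in the Navier--Stokes
problem}, Chapman \& Hall/CRC, 2002.

\bibitem[MP06]{MP06}
J.~C.~Mattingly and \'E.~Pardoux, \emph{Malliavin calculus for the stochastic
2D Navier--Stokes equation}, Comm. Pure Appl. Math. \textbf{59} (2006),
1742--1790.

\bibitem[Rom04]{Rom04}
M.~Romito, \emph{Ergodicity of the finite dimensional approximation of the 3D
Navier--Stokes equations forced by a degenerate noise}, J. Statist. Phys.
\textbf{114} (2004), 155--177.

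\bibitem[Rom14]{Rom14}
\bysame, \emph{Unconditional existence of densities for the Navier--Stokes
equations with noise}, RIMS K\^oky\^uroku \textbf{1905} (2014), 5--17.

\bibitem[Rom15]{Rom15}
\bysame, \emph{H\"older regularity of the densities for the Navier--Stokes
equations with noise}, 2015, arXiv:1507.02742.

\bibitem[Rom18]{Rom18}
\bysame, \emph{A simple method for the existence of a density for stochastic
evolutions with rough coefficients}, Electron. J. Probab. \textbf{23} (2018),
arXiv:1707.05042.

\bibitem[Tri83]{Tri83}
H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\end{thebibliography}
\end{document}
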